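\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Sizes of Approximately Permutation-Fair Dice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

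\begin{abstract}
Roll \(n\) dice with distinct labels and rank them by the results. How many
faces do the dice need for the ranking to be almost uniform?

We show that the answer is \(\Theta(n^{11/10})\) faces per die in total
variation, and \(n^{13/10+o(1)}\) if every ranking must have small relative
error. The best previous lower bound was linear in \(n\).
\end{abstract}

\section{Introduction}

Consider \(n\) dice on which no label appears twice. Rolling them
independently and listing them from the smallest roll to the largest gives a
random permutation. Write \(P\) for its law and \(U\) for the uniform law. The
dice are \emph{permutation-fair} if \(P=U\). A die is \emph{ordinary} if its
faces are equally likely. A \emph{loaded} die may have arbitrary positive face
probabilities.

Gaven\v{c}iak, Haeupler, and Rozho\v{n}~\cite{ghr} proved that exact fairness
requires exponentially many faces on most ordinary dice, but that
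\(O(n^{13/10}(\log n)^{1/5})\) faces per die achieve any fixed relative error.
Their lower bound for the approximate problem is \(\Omega(n)\) faces per die on
average, and they leave the gap open. We prove that the exponent \(13/10\) is
correct. We also determine the exact order of the optimum in total variation.

\subsection{Our results}

\paragraph{Relative error.}
The dice have \emph{relative error} at most \(\varepsilon\) if
\(|n!P(\pi)-1|\leq\varepsilon\) for every permutation \(\pi\).

\begin{theorem}[Relative error (informal version of
Theorem~\ref{thm:sizes}(ii))]
Fix \(\delta>0\) and let \(n^{-1/2+\delta}\leq\varepsilon\leq1\). If \(n\)
ordinary dice have relative error at most \(\varepsilon\), then at least half
of them have \(\Omega(n^{13/10}\varepsilon^{-2/5})\) faces.
\end{theorem}

This matches the construction in~\cite{ghr}, in both \(n\) and
\(\varepsilon\), up to the factor \((\log n)^{1/5}\). The proof uses only the
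inequality \(n!P(\pi)\leq1+\varepsilon\).

\paragraph{Total variation.}
For the distance \(\dtv(P,U)=\frac12\sum_\pi|P(\pi)-1/n!|\), the bounds match
up to a constant, and loading the dice does not help.

\begin{theorem}[Total variation (informal version of
Theorem~\ref{thm:sizes}(i))]
Let \((\log n)^5/n\leq\varepsilon\leq1/2\). To achieve
\(\dtv(P,U)\leq\varepsilon\) with ordinary or loaded dice,
\(\Theta(n^{11/10}\varepsilon^{-2/5})\) faces per die are necessary and
sufficient.
\end{theorem}

Thus a shuffle that sorts independent, collision-free keys needs
\(\frac{11}{10}\log_2n+O(1)\) random bits per key, a tenth more than the
entropy bound. The table compares the optimal number of faces per die, for a
small fixed error, with the two classical shuffles that can be realized by
dice.
\[
\begin{array}{l|cc}
 & \text{total variation} & \text{relative error}\\ \hline
\text{riffle shuffle~\cite{bd}} & n^{3/2} & n^2\\
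\text{shelf shuffle~\cite{co,dfh}} & n^{5/4} & n^{3/2}\\
\text{best possible dice} & n^{11/10} & n^{13/10+o(1)}
\end{array}
\]

\paragraph{Smaller dice and exact fairness.}
Below the thresholds, fairness fails completely. If all dice have
\(o(n^{11/10})\) faces, then \(\dtv(P,U)\to1\). If they are ordinary and have
\(o(n^{13/10})\) faces, then \(\max_\pi n!P(\pi)\to\infty\)
(Corollary~\ref{cor:below}). We also obtain a lower bound for exact fairness
that does not rest on divisibility: permutation-fair loaded dice have
\(\Omega(n^{5/2}/\log^2n)\) faces in total (Corollary~\ref{cor:exact}).

\paragraph{A five-die example.}
Let \(F_a\) be the distribution function of die \(a\), and let \(X_z\) be the
roll of die \(z\). For five distinct dice, the quantity
\[
  \E\bigl[(F_a-F_{a'})(X_z)\,(F_b-F_{b'})(X_z)\bigr]
\]
is a signed sum of four probabilities that \(z\) beats two other dice. For fair
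dice each probability is \(1/3\), and the sum vanishes. So differences of
distribution functions are orthogonal in a space whose dimension is the number
of faces of \(z\). If this number is small, most of the differences must be
small. But step functions with few steps cannot all stay close together when
no two of them jump at the same point.

\paragraph{Where the exponents come from.}
We use this obstruction separately at each rank. Suppose that every die has
\(m\) faces. The \(j\)-th smallest roll usually lies in a window in which a die
has about \(r=m/\sqrt n\) faces. Measured in units of the gap between
consecutive rolls, a face has size \(h=n/m\). We therefore get about \(n\)
vectors of length at least about \(h\) in dimension \(r\). Their inner products
cannot all be much smaller than \(h^2/\sqrt r\), and these inner products are
biases in the order of the dice near rank \(j\). The biases at different ranks
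accumulate to
\[
  \sqrt n\cdot\frac{h^2}{\sqrt r}=\frac{n^{11/4}}{m^{5/2}}
  \qquad\text{or}\qquad
  n\cdot\frac{h^2}{\sqrt r}=\frac{n^{13/4}}{m^{5/2}}
\]
for a typical permutation or a worst permutation, respectively.

The second bound has an additional difficulty. The biases must have the same
sign, while the dimension argument controls only their absolute values. We show
that a negative bias at one position forces a positive bias at a neighboring
position, apart from an error of low rank. A third-moment argument then
controls that error.

\paragraph{Roadmap.}
Section~\ref{sec:gram} expresses order probabilities as inner products.
Section~\ref{sec:rough} shows that the vectors involved are far apart.
Sections~\ref{sec:tv} and~\ref{sec:pointwise} prove the two lower bounds, and
Section~\ref{sec:sizes} deduces the optimal sizes.

\subsection{Related work}

Permutation-fair dice for few players are studied by Ford, Grime, Harshbarger,
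and Pollock~\cite{ford}. The closest work to ours is~\cite{ghr}. All upper
bounds in this paper come from its random palindrome construction and its
moment estimate, which we quote in Section~\ref{sec:sizes}. Our contribution is
the lower bounds. Evaluating the distribution functions of the other dice at
the faces of one die is also the starting point of the quadrature bound
in~\cite[Sec.~4.2]{ghr}. The passage from the largest die to most dice by
restriction appears there as well.

The riffle shuffle was analyzed by Bayer and Diaconis~\cite{bd}. For the shelf
shuffle, the relative error was determined by Diaconis, Fulman, and
Holmes~\cite{dfh}, and the total variation distance by Chen and
Ottolini~\cite{co}. These results use formulas for particular dice, whereas our
bounds apply to all dice.

Babson et al.~\cite{babson} study the laws obtained by ranking arbitrary
independent random variables and show that finite supports suffice.
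Turvey~\cite{turvey} computes the dimension of this set of laws and raises
questions about support sizes. For the uniform law, the best lower bound known
to us on the total support size was \((1-o(1))n^2\). It follows from the bound
of Kleitman and Kwiatkowski~\cite{kk} for strings containing every permutation.

Our dimension argument uses the Welch bound~\cite{welch}; see Alon~\cite{alon}
for many related applications. Rank arguments also give lower bounds for
min-wise independent permutations~\cite{itt}. The use of positive
semidefinite third moments to exploit one-sided bounds on inner products comes
from coding theory~\cite{sidelnikov,tietavainen}. The martingale estimate in
Section~\ref{sec:tv} is a variant of Burkholder's weak-type inequality for the
square function~\cite{burkholder}.

\section{Prefixes and inner products}\label{sec:gram}

\subsection{Prefixes and windows}

Let \(X_a\) be the roll of die \(a\), and let \(X_{(1)}<\cdots<X_{(n)}\) be the
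sorted rolls. We identify a face with its label and put
\[
  \mu_a(x)=\Pr(X_a=x),\qquad F_a(x)=\Pr(X_a\leq x),\qquad S_a=1-F_a.
\]
Throughout, \(n\) is sufficiently large and every die has at most \(m\) faces,
where \(m\) is a real number with \(n\leq m\leq n^2\). Set
\[
  h=n/m,\qquad r=m/\sqrt n.
\]
We write \(\avg\) for a uniform average, \(\fall{n}{j}\) for the falling
factorial, and \(C\) for constants that may change between occurrences.

A \emph{pattern} is a sequence of distinct dice. For a pattern \(u\) of length
\(j\), let \(E_u\) be the event that the order begins with \(u\), and put
\(M(u)=\fall nj\Pr(E_u)\). An \emph{extension} of \(u\) is a pattern \(\tau\)
disjoint from \(u\). The average of \(M(u\tau)\) over the extensions of any
fixed length equals \(M(u)\).

For the rest of this section, fix a constant \(K\geq1\) and a pattern \(u\) of
length \(1\leq j\leq n/2\) with \(M(u)>0\). Let \(p_0\) be its last letter. The
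\emph{bias} of an extension is
\[
  \xi(\tau)=\frac{M(u\tau)}{M(u)}-1,
  \qquad\text{so that}\qquad
  \Pr(E_{u\tau}\mid E_u)=\frac{1+\xi(\tau)}{\fall{(n-j)}{|\tau|}}.
\]
Fix also a nondecreasing function \(H\) on the labels, called the
\emph{clock}. Let \(I_\lambda\) be the set of labels \(x\) with
\(|H(x)-j|\leq\lambda\sqrt n\).

\begin{definition}[Localized prefix]
For a constant \(\Gamma\), the pattern \(u\) is \emph{\(\Gamma\)-localized} if
\[
  \E\Bigl[\max_{j\leq l\leq j+K+2}e^{|H(X_{(l)})-j|/\sqrt n}\Bigm|E_u\Bigr]
  \leq\Gamma.
\]
\end{definition}

Put \(\lambda_1=(K+20)\log n\). The \emph{window} \(W\) is \(I_{\lambda_1}\)
with those faces \(x\) of \(p_0\) removed for which
\(\Pr(X_{p_0}=x\mid E_u)<n^{-K-20}\). The \emph{core} is
\(I=W\cap I_{\lambda_0}\), where \(\lambda_0\) is a constant chosen in
Proposition~\ref{prop:rough}. A die \(a\) is \emph{available} if
\(S_a\geq1/2\) on \(W\).

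For \(J\in\{I,W\}\) and an extension \(\tau\) of length at most \(K+2\), put
\[
  \omega_J(\tau)=\fall{(n-j)}{|\tau|}\,
  \Pr\bigl(E_{u\tau}\text{ and }X_{(l)}\notin J
  \text{ for some }j\leq l\leq j+K+2\bigm|E_u\bigr).
\]
If \(u\) is \(\Gamma\)-localized, Markov's inequality gives
\begin{equation}\label{eq:loss}
  \max_\tau\omega_W(\tau)=O(n^{-16}),\qquad
  \avg_\tau\omega_I(\tau)\leq\Gamma e^{-\lambda_0}+o(1),
\end{equation}
where the average is over any fixed length.

\subsection{Biases are inner products}

Fix an extension \(p=p_1\cdots p_K\). We call \(p_0,\ldots,p_K\) the
\emph{pivots}. Let \(R\) be the set of dice outside \(up\), and let
\(q=|R|\). For \(s=(s_0<\cdots<s_K)\), define
\begin{align}
  w_p(s)&=\fall{(n-j)}{K}
  \Pr(E_{up},\ X_{p_0}=s_0,\ldots,X_{p_K}=s_K\mid E_u)\notag\\
  &=\rho(s_0)\prod_{i=1}^K\mu_{p_i}(s_i)\prod_{a\in R}S_a(s_K).
  \label{eq:product}
\end{align}
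Here \(\rho(s_0)\) is \(\fall{(n-j)}{K}/\Pr(E_u)\) times the probability that
the dice of \(u\) are in the order \(u\) and \(X_{p_0}=s_0\). It does not
depend on \(p\).

Let \(\cH\) be the real \(L^2\) space of the measure \(w_p\) restricted to
\(W^{K+1}\). Write \(\one_I\) for the indicator of \(I^{K+1}\). For an
available die \(a\in R\) and \(1\leq i\leq K\), define two elements of \(\cH\):
\[
  v_a^i(s)=n\,\frac{S_a(s_{i-1})-S_a(s_i)}{S_a(s_K)},
  \qquad
  \ell_a^i(s)=n\log\frac{S_a(s_{i-1})}{S_a(s_i)}.
\]
The mean value theorem gives \(\ell_a^i\leq v_a^i\leq2\ell_a^i\).

\begin{lemma}[Insertion identity]\label{lem:insertion}
Let \(d\in\{0,1,2\}\), let \(a_1,\ldots,a_d\in R\) be distinct available dice,
and let \(i_1,\ldots,i_d\in\{1,\ldots,K\}\). For \(J\in\{I,W\}\),
\[
  0\leq\frac{n^d}{\fall qd}\sum_\tau\bigl(1+\xi(\tau)\bigr)
  -\int_{J^{K+1}}\prod_{l=1}^dv_{a_l}^{i_l}\,dw_p
  \leq\frac{n^d}{\fall qd}\sum_\tau\omega_J(\tau).
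\]
The sums run over the one or two extensions obtained from \(p\) by inserting
each \(a_l\) between \(p_{i_l-1}\) and \(p_{i_l}\).
\end{lemma}

\begin{proof}
Multiplying~\eqref{eq:product} by \(v_a^i/n\) replaces the condition
\(X_a>s_K\) by \(s_{i-1}<X_a<s_i\). Hence the integral is
\(n^d\fall{(n-j)}{K}\) times the conditional probability that one of the events
\(E_{u\tau}\) occurs and all pivots roll into \(J\).
\end{proof}

In particular, for a localized prefix and distinct available \(a,b\in R\),
\begin{equation}\label{eq:gram}
  \ip{v_a^i}{v_b^k}=c_{ik}+\xi_{ab}^{ik},
  \qquad
  \xi_{ab}^{ik}=\frac{n^2}{q(q-1)}\sum_\tau\xi(\tau)+O(n^{-16}),
\end{equation}
where \(c_{ik}\) does not depend on \(a,b\).

The vectors \(\ell_a^i\) span a small space. Indeed, the functions of the form
\(f(s_i)-f'(s_k)\) form a subspace of \(\cH\) whose dimension is at most the
number of faces of \(p_i\) and \(p_k\) in \(W\). After multiplication by
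\(\one_I\), only the faces in \(I\) count.

\subsection{The Welch bound}

For a finite family \(x=(x_a)_{a\in B}\) in a real Hilbert space, put
\[
  \Phi(x)=\Bigl(\avg_{a,b\in B}\ip{x_a}{x_b}^2\Bigr)^{1/2}
  =\Bigl\|\avg_{a\in B}x_a\otimes x_a\Bigr\|.
\]
The first average includes the terms with \(a=b\).

\begin{lemma}\label{lem:welch}
Let \(x,y\) be families indexed by \(B\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function \(\sqrt\Phi\) is a norm, and
  \(\Phi(x)\leq\avg_a\|x_a\|^2\).
\item If a linear map \(T\) has norm at most \(t\) on the span of the \(x_a\),
  then \(\Phi(Tx)\leq t^2\Phi(x)\).
\item \(\avg_{a,b}\ip{x_a}{y_b}^2\leq\Phi(x)\Phi(y)\).
\item If \(\Pi\) is an orthogonal projection of rank at most \(k\), then
  \(\avg_a\|\Pi x_a\|^2\leq\sqrt k\,\Phi(x)\).
\end{enumerate}
\end{lemma}

\begin{proof}
The number \(\sqrt{\Phi(x)}\) is the Schatten \(4\)-norm of the matrix with
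columns \(x_a/\sqrt{|B|}\). This gives (i) and (ii). The left sides of (iii)
and (iv) are the Hilbert--Schmidt inner products of \(\avg x_a\otimes x_a\)
with \(\avg y_a\otimes y_a\) and with \(\Pi\). Apply Cauchy--Schwarz.
\end{proof}

\section{Dice with few faces are far apart}\label{sec:rough}

We now show that the vectors \(\ell_a^i\) are often at distance \(\Omega(h)\)
from one another. This may fail for a particular choice of pivots, so the proof
lets three dice take turns as the pivot \(p_i\). A \emph{triple} \((p,a,b)\) is
an extension \(p\) of length \(K\) together with distinct \(a,b\in R\).

\begin{proposition}[Separation]\label{prop:rough}
There is an absolute constant \(\beta>0\) with the following property. For all
\(K\) and \(\Gamma\) there are \(\lambda_0\geq1\) and \(c_0>0\) such that the
following holds for large \(n\). Let \(u\) be \(\Gamma\)-localized, let
\(1\leq i\leq K\), and suppose that
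\begin{enumerate}[label=\textup{(\alph*)}]
\item all but \(\beta n\) dice are available;
\item \(\avg|\xi(\tau)|\leq\beta\) over the extensions of length \(K+2\);
\item \(\avg_pN(p)\leq\Gamma m\), where
  \(N(p)=\int_{W^{K+1}}\mu_{p_i}(s_i)^{-1}\,dw_p\) if \(p_i\) is available,
  and \(N(p)=0\) otherwise.
\end{enumerate}
Then, for at least \(1\%\) of the triples, the dice \(p_i,a,b\) are available
and
\[
  \|\one_I(\ell_a^i-\ell_b^i)\|^2\geq c_0h^2.
\]
\end{proposition}

\begin{proof}
We omit the superscript \(i\), and all integrals are restricted to the core.
Choose \(\lambda_0\) so that \(\Gamma e^{-\lambda_0}\leq\beta/2\). By
convexity, (b) also holds for shorter extensions. Lemma~\ref{lem:insertion},
\eqref{eq:loss}, and Markov's inequality show that, for all but an \(O(\beta)\)
fraction of the triples, the dice \(p_i,a,b\) are available and
\begin{equation}\label{eq:regular}
\begin{gathered}
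  \int1\,dw_p\leq2,\qquad
  \int\ell_a\,dw_p\geq\frac18,\qquad
  \int\ell_a\ell_b\,dw_p\leq15,\\
  \sum_{\substack{a'\in R\\\text{available}}}\int\ell_{a'}\,dw_p\leq2n,\qquad
  N(p)\leq\frac{\Gamma m}{\beta}.
\end{gathered}
\end{equation}
Call such a triple \emph{smooth} if also
\(\int(\ell_a-\ell_b)^2\,dw_p<c_0h^2\). Suppose the conclusion fails. For small
enough \(\beta\), at least \(98\%\) of the triples are then smooth.

Choose a triple uniformly at random and write \(z=p_i\). With probability at
least \(0.9\), both of the following hold when the other pivots are kept fixed.
First, the three triples obtained by rotating the roles of \(z,a,b\) are
smooth. Second, the triple is smooth for at least half of the possible
replacements of \(z\). Fix such a choice, and let \(Z\) be the set of these
replacements. Then \(|Z|\geq n/5\).

Write \((s,t)=(s_{i-1},s_i)\), and regard the \(\ell\)'s as functions of
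\((s,t)\). For \(s<t\) in \(I\), define
\[
  \kappa(s,t)=\frac1n\sum\rho(s_0)
  \prod_{\substack{1\leq l\leq K\\l\neq i}}\mu_{p_l}(s_l)\prod_yS_y(s_K).
\]
The sum is over the remaining coordinates of an increasing sequence in
\(I^{K+1}\), and \(y\) runs over all dice outside \(u\) and the fixed pivots.
The function \(\kappa\) is nonincreasing in \(t\). If an available die \(z'\)
serves as \(p_i\), then the \((s,t)\)-marginal of \(w_p\) on the core lies
between
\[
  \nu_{z'}(s,t)=n\kappa(s,t)\mu_{z'}(t)
\]
and \(2\nu_{z'}(s,t)\). So the upper bounds for a smooth triple hold for
\(\nu_{z'}\), and the lower bound in~\eqref{eq:regular} holds with \(1/16\).

\emph{Step 1: both \(a\) and \(b\) advance before \(\kappa\) becomes small.}
Let \(\nu=\avg_{z'\in Z}\nu_{z'}\) and \(\phi=\min(\ell_a,\ell_b)\). Since
\(h\leq1\), for small \(c_0\) we have
\[
  \int\phi\,d\nu\geq\frac1{16}-\sqrt{2c_0}\geq\frac1{32},\qquad
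  \int\phi^2\,d\nu\leq15,\qquad \int1\,d\nu\leq2.
\]
By Cauchy--Schwarz, \(\nu(\phi\geq1/128)\geq c_1\) for an absolute \(c_1>0\).

Put \(G=n\avg_{y\in Z}F_y\), so that \(\nu(s,t)\) is \(\kappa(s,t)\) times the
jump of \(G\) at \(t\). For each \(z'\in Z\),
\[
  G(t)-G(s)\leq\frac1{|Z|}\Bigl(n+\sum_{y\in Z\setminus\{z'\}}\ell_y(s,t)\Bigr).
\]
Hence~\eqref{eq:regular} gives \(\int(G(t)-G(s))\,d\nu\leq20\). The set on
which \(\phi\geq1/128\) and \(G(t)-G(s)\leq40/c_1\) therefore has
\(\nu\)-measure at least \(c_1/2\).

Let \(t(s)\) be the first \(t\in I\) with \(\phi(s,t)\geq1/128\), when it
exists. From now on we sum only over such \(s\). By monotonicity of
\(\kappa\), a fixed \(s\) contributes at most \((40/c_1)\kappa(s,t(s))\) to the
measure of the set above. Thus
\begin{equation}\label{eq:advance}
  \sum_s\kappa(s,t(s))\geq c_1^2/80.
\end{equation}

\emph{Step 2: follow the median.}
Fix \(s\). As \(t\) runs from \(s\) to \(t(s)\), the median of
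\(\ell_a(s,t),\ell_b(s,t),\ell_z(s,t)\) rises from \(0\) to at least
\(1/128\). It changes only at faces of these three dice. Let \(t\) be a face of
one of them, say \(x\), let \(y,y'\) be the other two, and let \(d(s,t)\) be
the rise of the median at \(t\). This rise is at most the jump of \(\ell_x\),
which is at most \(2n\mu_x(t)\). The median also stays between \(\ell_y\) and
\(\ell_{y'}\), neither of which jumps at \(t\). Therefore
\[
  d(s,t)^3\leq2n\mu_x(t)\bigl(\ell_y(s,t)-\ell_{y'}(s,t)\bigr)^2.
\]
Sum over \(s\) and over the faces \(t\) of the three dice with
\(s<t\leq t(s)\). Smoothness of the three rotated triples, their bounds on
\(N(p)\), and~\eqref{eq:advance} give, in turn,
\[
  \sum\kappa d^3\leq6c_0h^2,\qquad
  \sum\kappa\leq\frac{3\Gamma}{\beta h},\qquad
  \sum\kappa d\geq\frac{c_1^2}{80\cdot128}.
\]
H\"older's inequality says that
\((\sum\kappa d)^3\leq(\sum\kappa d^3)(\sum\kappa)^2\). The right side is at
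most \(54c_0\Gamma^2/\beta^2\), a contradiction if \(c_0\) is small enough.
\end{proof}

\section{The lower bound in total variation}\label{sec:tv}

\begin{theorem}[Total variation]\label{thm:tv}
There is an absolute constant \(c>0\) such that, for all large \(n\) and all
\(m\) with \(n^{11/10}\leq m\leq n^{3/2}/\log^2n\), any \(n\) loaded dice with
at most \(m\) faces each satisfy
\[
  \dtv(P,U)\geq c\,\frac{n^{11/4}}{m^{5/2}}.
\]
\end{theorem}

Put \(\eta=n^{11/4}/m^{5/2}=h^2\sqrt{n/r}\), so that \(1/n\leq\eta\leq1\).
Suppose that \(\dtv(P,U)\leq\gamma\eta\), where \(\gamma\) is a small constant.
We will contradict Proposition~\ref{prop:rough} with \(K=i=1\) and the clock
\(H=\sum_aF_a\). In this section, \(C\) does not depend on \(\gamma\).

\subsection{A typical prefix}

\begin{lemma}\label{lem:typical}
There is an absolute \(\Gamma\) such that, if \(\gamma\) is small enough, some
pattern \(u\) satisfies the hypotheses of Proposition~\ref{prop:rough} and the
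following two conditions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Over the extensions of length three,
  \(\avg\min(\xi(\tau)^2,\eta^2)\leq C\gamma\eta^2/n\).
\item The core contains at most \(Cnr\) labels, of which at most \(Cr\) are
  faces of \(p_0\). The same holds for the window with \(r\log n\) in place
  of \(r\).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose \(j\) uniformly among the multiples of \(3\) in \([3,\beta n/4]\), and
choose \(u\) uniformly among the patterns of length \(j\). We show that each
requirement fails with probability as small as we like, by taking \(\Gamma\)
and \(C\) large and \(\gamma\) small.

On \(W\) we have \(\sum_aF_a\leq j+\lambda_1\sqrt n\leq\beta n/2\). Hence (a)
always holds.

Let \(M_j\) be the value of \(M\) on the first \(j\) letters of a uniformly
random permutation. This is a martingale with \(\E|M_j-1|\leq2\gamma\eta\). The
event \(\mathcal G=\{|M(u)-1|\leq\eta/2\}\) therefore fails with probability at
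most \(4\gamma\). On \(\mathcal G\) we have
\(|\xi(\tau)|\leq2|M(u\tau)-M(u)|\). Since
\(\E|M_{j+3}-M_j|\leq4\gamma\), Markov's inequality gives (b).

For (i), let \(\psi(x)=x^2\) when \(|x|\leq2\eta\), and
\(\psi(x)=4\eta|x|-4\eta^2\) otherwise. This function is convex and at most
\(4\eta|x|\). The difference \(\psi(x+y)-\psi(x)-\psi'(x)y\) is always
nonnegative, and it is at least \(\min(y^2,\eta^2)\) when \(|x|\leq\eta\).
Apply this with \(x=M_j-1\) and \(y=M_{j+3}-M_j\), take expectations, and sum
over our values of \(j\). The sum telescopes to give
\[
  \sum_j\E\bigl[\one\{|M_j-1|\leq\eta\}
  \min\bigl((M_{j+3}-M_j)^2,\eta^2\bigr)\bigr]\leq8\gamma\eta^2.
\]
Markov's inequality gives (i).

The number of rolls that are at most \(x\) is a sum of independent indicators
with mean \(H(x)\), and the jumps of \(H\) are at most one. By Hoeffding's
inequality~\cite{hoeffding},
\[
  \Pr\bigl(|H(X_{(l)})-l|>y+1\bigr)\leq2e^{-2y^2/n}
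  \qquad(1\leq l\leq n,\ y\geq0).
\]
So the variable in the definition of localization has bounded unconditional
expectation. On \(\mathcal G\), the uniform probability of choosing \(u\),
given \(j\), is at most \(2\Pr(E_u)\). Markov's inequality now gives
localization.

Let \(T_j\) be the number of labels strictly between \(X_{(j)}\) and
\(X_{(j+1)}\). Then \(\sum_jT_j\leq nm\), so the same argument gives
\(\E[T_j\mid E_u]\leq Cm\). If the pivot \(z=p_1\) is available and \(s_0<s_1\)
are in \(W\), then
\[
  \rho(s_0)\prod_{a\in R}S_a(s_1)
  \leq2(n-j)\Pr(X_{(j)}=s_0,\ X_{(j+1)}>s_1\mid E_u).
\]
Summing over \(s_0\) and the faces \(s_1\) of \(z\), and averaging over \(z\),
gives \(\avg_zN(z)\leq2\E[T_j\mid E_u]\). This proves (c).

Finally, for \(\lambda\geq1\), a label belongs to \(I_\lambda\) for at most
\(3\lambda\sqrt n\) values of \(j\). The expected size of \(I_\lambda\) is thus
at most \(C\lambda nr\). Given \(j\), the die \(p_0\) is uniform. Applying
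Markov's inequality with \(\lambda=\lambda_0\) and \(\lambda=\lambda_1\) proves
(ii).
\end{proof}

\subsection{Too many almost orthogonal vectors}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Fix \(u\) from Lemma~\ref{lem:typical}. For all but \(0.1\%\) of the pivots
\(z=p_1\), the die \(z\) has at most \(Cr\) faces in \(I\), at most
\(Cr\log n\) faces in \(W\), and
\[
  \avg_{a\neq b}\min\bigl(\xi(abz)^2,\eta^2\bigr)\leq C\gamma\eta^2/n.
\]
Fix such a pivot. Let \(A\) be the set of available dice in \(R\), so that
\(|A|\geq n/2\). For a pair \((a,a')\in A^2\), put \(x=v_a-v_{a'}\) and
\(y=\ell_a-\ell_{a'}\). Since \(v_a=n(e^{\ell_a/n}-1)\), at every point \(x\)
equals \(y\) times a number in \([1,2]\).

Let \(\Pi_W\) and \(\Pi_I\) be the orthogonal projections onto the spans of all
the vectors \(y\) and all the vectors \(\one_Iy\). Their ranks are at most
\(Cr\log n\) and \(Cr\). Testing \(x\) against \(y\) and \(\one_Iy\) gives
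\begin{equation}\label{eq:capture}
  \|\Pi_Wx\|\geq\tfrac12\|x\|,\qquad \|\Pi_Ix\|\geq\|\one_Iy\|.
\end{equation}

Put \(D=\sqrt\gamma\,\eta\). Let \(\hat x=x\) if \(\|x\|^2\leq D\), and
otherwise let \(\hat x\) be \(x\) rescaled to squared norm \(D\). Take two
pairs, with vectors \(x\) and \(x'\). We have
\(|\ip{\hat x}{\hat x'}|\leq\min(|\ip x{x'}|,D)\). The pairs share a die with
probability \(O(1/n)\). If they do not, the constants in~\eqref{eq:gram} cancel
from \(\ip x{x'}\), leaving a bounded multiple of a signed sum of eight biases
and an error \(O(n^{-16})\). Consequently, the family \(\hat x\), indexed by
\(A^2\), satisfies
\[
  \Phi(\hat x)^2\leq C\gamma\eta^2/n+CD^2/n\leq CD^2/n.
\]

Apply Lemma~\ref{lem:welch}(iv) to \(\Pi_W\). By~\eqref{eq:capture},
\[
  \avg\|\hat x\|^2\leq CD\sqrt{r\log n/n}=o(D).
\]
Thus \(\hat x=x\) for all but an \(o(1)\) fraction of the pairs. Applying the
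same lemma to \(\Pi_I\) gives
\[
  \avg\bigl[\one\{\hat x=x\}\,\|\one_Iy\|^2\bigr]
  \leq CD\sqrt{r/n}=C\sqrt\gamma\,h^2.
\]
For small \(\gamma\), fewer than \(0.1\%\) of the pairs have
\(\|\one_Iy\|^2\geq c_0h^2\). This contradicts Proposition~\ref{prop:rough}.
\end{proof}

\section{The lower bound for relative error}\label{sec:pointwise}

\begin{theorem}[Relative error]\label{thm:pointwise}
For every \(0<\delta<1/5\) there is \(c>0\) such that, for all large \(n\) and
all \(m\) with \(n^{13/10}\leq m\leq n^{3/2-\delta}\), any \(n\) ordinary dice
with at most \(m\) faces each satisfy
\[
  \max_\pi n!P(\pi)\geq1+c\,\frac{n^{13/4}}{m^{5/2}}.
\]
\end{theorem}

Let \(\varepsilon=\max_\pi n!P(\pi)-1\). We may assume \(\varepsilon\leq1\).
Discard one die if their number is odd, and split the rest equally into
\emph{main dice} and \emph{probes}. \emph{From now on, \(n\) is the number of
main dice}, and the notation of Section~\ref{sec:gram} refers to the main dice
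only. Then \(r\leq4n^{1-\delta}\). Every event determined by the order of the
\(2n\) dice has probability at most \(1+\varepsilon\) times its uniform
probability.

Put \(\alpha_0=\max(\varepsilon/n,n^{-2})\). It suffices to prove
\begin{equation}\label{eq:goal}
  h^2\leq C\sqrt r\,\alpha_0.
\end{equation}
Indeed, this says that \(\max(\varepsilon,1/n)\geq n^{13/4}/(Cm^{5/2})\), and
the right side exceeds \(1/n\). Constants in this section may depend on
\(\delta\). Set
\[
  k_0=\lceil10/\delta\rceil,\qquad K=2k_0+1,\qquad \zeta=n^{-\delta/4}.
\]

\subsection{A prefix with no large positive bias}

We will use a highly atypical prefix, so the averaging argument of
Lemma~\ref{lem:typical} cannot localize it. The probes do this instead. Let the
clock \(H\) be the sum of their distribution functions.

\begin{lemma}\label{lem:probes}
Let \(u\) have length \(1\leq j\leq n/10\) and satisfy \(M(u)\geq1\). Then
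\(u\) is \(C\)-localized. Every main die \(a\) is available, has at most \(Cr\)
faces in \(I\) and at most \(Cr\log n\) faces in \(W\), and satisfies
\begin{equation}\label{eq:flat}
  \Bigl|\log\frac{S_a(x)}{S_a(x')}\Bigr|\leq\theta:=\frac{C\log n}{\sqrt n}
  \qquad(x,x'\in W).
\end{equation}
\end{lemma}

\begin{proof}
Let \(N_l\) be the number of probes below \(X_{(l)}\). Under the uniform order,
\(N_l\) is independent of the order of the main dice. Hoeffding's inequality
for sampling without replacement~\cite{hoeffding} then bounds the probability
of \(|N_l-l|\geq y\) by \(2e^{-y^2/(4n)}\). Since \(M(u)\geq1\) and
\(\varepsilon\leq1\), the actual dice satisfy
\[
  \E\bigl[e^{|N_l-l|/\sqrt n}\bigm|E_u\bigr]\leq C.
\]
Given the rolls of the main dice, \(N_l\) has mean \(H(X_{(l)})\). Jensen's
inequality, summed over \(j\leq l\leq j+K+2\), proves localization.

Given \(X_a\), the number of probes below it is within \(\sqrt n\) of
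\(H(X_a)\) with probability at least \(3/4\), by Chebyshev's inequality.
Unconditionally, this number takes each value with probability at most
\(2/(n+1)\). Hence \(H(X_a)\) lies in a given interval of length \(y\) with
probability at most \(3(y+3\sqrt n)/n\). The interval
\([0,j+\lambda_1\sqrt n]\) shows that \(a\) is available. The intervals
defining \(I_\lambda\) give \(\Pr(X_a\in I_\lambda)\leq C\lambda/\sqrt n\) for
\(\lambda\geq1\). This implies~\eqref{eq:flat}. It also gives the face counts,
because every face has probability at least \(1/m\).
\end{proof}

Start with a one-letter pattern on which \(M\geq1\). Repeatedly append an
extension of length \(K+2\) that maximizes \(M\), for
\(\lfloor n/(20(K+2))\rfloor\) steps. The value of \(M\) never decreases and
never exceeds \(1+\varepsilon\). Some step therefore increases it by at most
\(C\alpha_0\). Fix \(u\) to be the pattern just before that step. Biases have
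mean zero, so over the extensions of length \(K+2\),
\begin{equation}\label{eq:greedy}
  \max\xi(\tau)\leq C\alpha_0,\qquad \avg|\xi(\tau)|\leq C\alpha_0.
\end{equation}

The pattern \(u\) satisfies the hypotheses of Proposition~\ref{prop:rough}.
Localization and (a) follow from Lemma~\ref{lem:probes}, and (b) follows
from~\eqref{eq:greedy}. Condition (c) holds because faces have probability at
least \(1/m\) and the average total mass of \(w_p\) is one.

By~\eqref{eq:gram} and Markov's inequality, all but \(0.1\%\) of the choices of
\(p\) satisfy
\begin{equation}\label{eq:good-pivots}
  \max_{a\neq b}\xi_{ab}^{ik}\leq C\alpha_0,\qquad
  \avg_{a\neq b}|\xi_{ab}^{ik}|\leq C\alpha_0\qquad(1\leq i,k\leq K).
\end{equation}
Fix such a \(p\). We next remove the constants \(c_{ik}\)
from~\eqref{eq:gram}. For a function \(g\) on \(W\), write
\(\Delta_ig=g(s_i)-g(s_{i-1})\).

\begin{lemma}[Centering]\label{lem:center}
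There are a number \(\alpha=C\alpha_0\), a set \(A\) containing at least
\(99.9\%\) of \(R\), functions \(g_a\) on \(W\), and vectors \(x_a^i\in\cH\)
such that, for distinct \(a,b\in A\) and all \(i,k\),
\begin{gather}
  \ip{x_a^i}{x_b^k}\leq\alpha,\label{eq:onesided}\\
  \|x_a^i\|^2\leq\alpha n^{1-\delta/2},\qquad
  \|x_a^i-\Delta_ig_a\|^2\leq\alpha\zeta,\label{eq:linear}
\end{gather}
and \(\Delta_ig_a-\Delta_ig_b=\ell_a^i-\ell_b^i\).
\end{lemma}

\begin{proof}
Regard \(v_a=(v_a^i)_i\) and \(\ell_a=(\ell_a^i)_i\) as elements of
\(\cH^K\). At each point,
\[
  \frac{v_a^i}n=\exp\Bigl(\sum_{l\geq i}\frac{\ell_a^l}n\Bigr)
  -\exp\Bigl(\sum_{l>i}\frac{\ell_a^l}n\Bigr).
\]
By~\eqref{eq:flat}, the arguments \(\ell_a^l/n\) lie in the simplex of
nonnegative vectors with sum at most \(\theta\). On this simplex, the displayed
map has Jacobian \(\mathrm{Id}+O(\theta)\). Thus
\begin{equation}\label{eq:lipschitz}
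  \|(v_a-v_b)-(\ell_a-\ell_b)\|\leq C\theta\|v_a-v_b\|.
\end{equation}

Put \(D=\alpha_0n^{1-\delta/2}\). For each pair \((a,a')\in R^2\), let
\(\hat x\) be \(v_a-v_{a'}\), rescaled to squared norm \(D\) if it is longer
than that. Two pairs share a die with probability \(O(1/n)\). Hence
\eqref{eq:gram} and~\eqref{eq:good-pivots} give
\(\avg|\ip{\hat x}{\hat x'}|\leq C\alpha_0+CD/n\), and so
\(\Phi(\hat x)^2\leq C\alpha_0D\). The \(\ell_a\) span a space of dimension at
most \(Cr\log n\). By~\eqref{eq:lipschitz}, projection onto it retains at least
half of the norm of each \(\hat x\). Lemma~\ref{lem:welch}(iv) yields
\[
  \avg\|\hat x\|^2\leq C\sqrt{\alpha_0Dr\log n}=o(D).
\]
Therefore some die \(a_0\) satisfies \(\|v_a-v_{a_0}\|^2\leq D\) for all \(a\)
in a set \(A_0\) of size \((1-o(1))|R|\). For \(a\in A_0\), define
\[
  x_a^i=v_a^i-\avg_{b\in A_0}v_b^i,\qquad
  g_a=-n\log S_a+n\avg_{b\in A_0}\log S_b.
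\]
The last assertion of the lemma is immediate. We have
\(\|x_a^i\|^2\leq4D\), and~\eqref{eq:lipschitz} gives
\(\|x_a^i-\Delta_ig_a\|^2\leq C\theta^2D\leq\alpha_0\zeta\). This
proves~\eqref{eq:linear}.

Let \(A\) consist of those \(a\in A_0\) for which
\(\avg_{b\neq a}|\xi_{ab}^{ik}|\leq C\alpha_0\) for all \(i,k\). For large
\(C\), it has the required size. For distinct \(a,b\in A\),
\[
  \ip{x_a^i}{x_b^k}
  =\avg_{a',b'\in A_0}\ip{v_a^i-v_{a'}^i}{v_b^k-v_{b'}^k}.
\]
The terms with \(a'=b\), \(b'=a\), or \(a'=b'\) contribute \(O(D/n)\). Every
other term equals
\(\xi_{ab}^{ik}-\xi_{ab'}^{ik}-\xi_{a'b}^{ik}+\xi_{a'b'}^{ik}\), which is at
most \(C\alpha_0+|\xi_{ab'}^{ik}|+|\xi_{ba'}^{ki}|\). Averaging
proves~\eqref{eq:onesided}.
\end{proof}

\subsection{Neighboring gaps cancel up to low rank}

Inequality~\eqref{eq:onesided} leaves room for large negative inner products.
To exclude them, we use the cancellation in
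\[
  \Delta_{i-1}g+\Delta_ig+\Delta_{i+1}g=g(s_{i+1})-g(s_{i-2}).
\]
The right side does not involve the two middle pivots. We show that its
conditional expectation given those pivots is close to a space of dimension
much smaller than \(n/\sqrt r\).

For \(2\leq i\leq K-1\), let \(Q_i\) be the orthogonal projection in \(\cH\)
onto the functions of \((s_{i-1},s_i)\).

\begin{lemma}[Low-rank approximation]\label{lem:lowrank}
There is an orthogonal projection \(\Pi_i\), of rank at most
\(r_0=C\zeta^{-1}\sqrt n\log n\) and with range contained in that of \(Q_i\),
such that every function of the form \(y=g(s_{i+1})-g(s_{i-2})\) satisfies
\[
  \|(Q_i-\Pi_i)y\|^2\leq4\zeta\|y\|^2.
\]
\end{lemma}

\begin{proof}
We may assume \(\cH\neq0\) and normalize its measure to a probability measure.
By~\eqref{eq:product}, the coordinates \(s_{i+1}\) and \(s_{i-2}\) are
independent given \((s_{i-1},s_i)\). Their conditional laws are \(\nu^+\)
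conditioned on \((s_i,\infty)\) and \(\nu^-\) conditioned on
\((-\infty,s_{i-1})\), where
\begin{align*}
  \nu^+(t)&=\sum_{t=s_{i+1}<\cdots<s_K}\
  \prod_{l>i}\mu_{p_l}(s_l)\prod_{a\in R}S_a(s_K),\\
  \nu^-(t)&=\sum_{s_0<\cdots<s_{i-2}=t}\rho(s_0)
  \prod_{1\leq l\leq i-2}\mu_{p_l}(s_l),
\end{align*}
and all labels are restricted to \(W\).

Each of these measures has at most \(m^K\) nonzero terms in total. Within each
measure, the ratio of two nonzero terms is at most \(e^{C\sqrt n\log n}\). For
\(\nu^+\), this follows from~\eqref{eq:flat} and the lower bound \(1/m\) on
face probabilities. For \(\nu^-\), we also use that
\(\rho(s_0)\prod_{a\notin u}S_a(s_0)\) is a fixed multiple of
\(\Pr(X_{p_0}=s_0\mid E_u)\). This probability is at least \(n^{-K-20}\) by the
definition of \(W\).

Group the possible values \(t\) of \(s_i\) into classes according to
\(\lfloor\zeta^{-1}\log\nu^+(t,\infty)\rfloor\). There are at most
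\(C\zeta^{-1}\sqrt n\log n\) classes. If \(t^*\) is the largest element of the
class of \(t\), then \(\nu^+(t^*,\infty)\geq e^{-\zeta}\nu^+(t,\infty)\).
Conditioning on an event of probability \(f\) changes a mean by at most
\(\sqrt{(1-f)/f}\) standard deviations. Hence
\[
  \bigl(\E[g(s_{i+1})\mid s_i=t]-\E[g(s_{i+1})\mid s_i=t^*]\bigr)^2
  \leq(e^\zeta-1)\Var(g(s_{i+1})\mid s_i=t).
\]
Group the values of \(s_{i-1}\) in the same way, using \(\nu^-(-\infty,t)\) and
the smallest element of each class.

Let \(\Pi_i\) project onto the span of the indicators of both sets of classes.
The squared distance from \(Q_iy\) to this span is at most
\[
  2(e^\zeta-1)\,\E\bigl[\Var(g(s_{i+1})\mid s_i)
  +\Var(g(s_{i-2})\mid s_{i-1})\bigr].
\]
By conditional independence, the expectation equals
\(\E\Var(y\mid s_{i-1},s_i)\leq\|y\|^2\). Since \(\Pi_iy=\Pi_iQ_iy\), the lemma
follows.
\end{proof}

On a space of low dimension, a one-sided bound on inner products is enough to
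control \(\Phi\).

\begin{lemma}[One-sided bound]\label{lem:third}
Let \((z_a)_{a\in B}\) be a family of \(N\) vectors with
\(\ip{z_a}{z_b}\leq\alpha\) for \(a\neq b\) and
\(\|z_a\|^2\leq D\leq\alpha N\). Let \(\Pi\) be an orthogonal projection of
rank at most \(r_0\) such that
\(\max_a\|\Pi z_a\|^2\leq\alpha+2\avg_a\|\Pi z_a\|^2\). Then
\[
  \Phi(\Pi z)\leq7\alpha+3Dr_0/N.
\]
\end{lemma}

\begin{proof}
Put \(G_{ab}=\ip{z_a}{z_b}\), \(T_{ab}=\ip{\Pi z_a}{\Pi z_b}\),
\(Y=\Phi(\Pi z)\), and \(D_0=\max_aT_{aa}\). The numbers
\(Z_{ab}=\alpha+D\one\{a=b\}-G_{ab}\) are nonnegative. Averaging over all
\(a,b\), we have
\begin{gather*}
  \avg G=\|\avg z_a\|^2\geq0,\qquad
  \avg GT=\|\avg z_a\otimes\Pi z_a\|^2\geq Y^2,\\
  \avg GT^2=\|\avg z_a\otimes\Pi z_a\otimes\Pi z_a\|^2\geq0,
\end{gather*}
where products of matrices are entrywise. Consequently,
\[
  \avg Z\leq2\alpha,\qquad
  -\avg ZT\geq Y^2-\alpha Y-\frac{DD_0}N,\qquad
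  \avg ZT^2\leq\alpha Y^2+\frac{DD_0^2}N.
\]
Cauchy--Schwarz gives \((\avg ZT)^2\leq\avg Z\cdot\avg ZT^2\). Using
\(D/N\leq\alpha\), we obtain
\[
  Y^2\leq3\alpha Y+3D_0\sqrt{\alpha D/N}.
\]
Lemma~\ref{lem:welch}(iv) gives \(D_0\leq\alpha+2\sqrt{r_0}\,Y\). Thus
\(Y^2\leq3\alpha Y+3\alpha^2+6Y\sqrt{\alpha Dr_0/N}\), and hence
\(Y\leq4\alpha+6\sqrt{\alpha Dr_0/N}\leq7\alpha+3Dr_0/N\).
\end{proof}

\subsection{From one-sided to two-sided bounds}

\begin{lemma}\label{lem:twosided}
Every subset of \(A\) with at least \(n/1000\) elements contains a nonempty set
\(B\) on which the family \(x^{k_0+1}=(x_a^{k_0+1})_{a\in B}\) satisfies
\(\Phi(x^{k_0+1})\leq C\alpha\).
\end{lemma}

\begin{proof}
For \(2\leq i\leq K-1\), put \(y_a^i=x_a^{i-1}+x_a^i+x_a^{i+1}\). Consider the
squared norms of \(x_a^i\), \(y_a^i\), \(\Pi_ix_a^i\), and \(\Pi_iy_a^i\) for
these \(i\). Each is at most \(n\alpha\). Divide the possible values into
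\([0,\alpha]\) and \(O(\log n)\) dyadic ranges. By pigeonholing, there is a
subset \(B\) of size \(N\geq n/(C\log n)^{4K}\) on which each of these
quantities stays in one range. Its maximum over \(B\) is then at most
\(\alpha\) plus twice its average.

All families below are indexed by \(B\). Put \(\Phi_i=\Phi(x^i)\). We claim
that
\begin{equation}\label{eq:recursion}
  \Phi_i\leq C\alpha+n^{-\delta/10}\max(\Phi_{i-1},\Phi_i,\Phi_{i+1})
  \qquad(2\leq i\leq K-1).
\end{equation}
Since \(\Phi_i\leq n\alpha\) for all \(1\leq i\leq K\), applying this \(k_0\)
times, starting from the middle index \(k_0+1\), proves the lemma.

To prove the claim, fix \(i\) and drop it from \(x^i,y^i,Q_i,\Pi_i\). Put
\[
  L=\alpha+\max(\Phi_{i-1},\Phi_i,\Phi_{i+1}),
\]
so that \(\Phi(x)\leq L\) and \(\Phi(y)\leq9L\). By~\eqref{eq:linear}, all
\(x_a\) and \(y_a\) lie within distance \(3\sqrt\alpha\) of one subspace of
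dimension at most \(Cr\log n\). Lemma~\ref{lem:welch}(iv) and the choice of
\(B\) therefore give
\begin{equation}\label{eq:diagonal}
  D:=\max_{a\in B}\max(\|x_a\|^2,\|y_a\|^2)\leq C\sqrt{r\log n}\,L.
\end{equation}
Also \(D\leq\alpha N\), by~\eqref{eq:linear}. Both families satisfy the
hypotheses of Lemma~\ref{lem:third} with \(9\alpha\) in place of \(\alpha\).
Since \(\sqrt{r\log n}\,r_0/N\leq n^{-\delta/4+o(1)}\), that lemma gives
\begin{equation}\label{eq:lowpart}
  \Phi(\Pi x),\ \Phi(\Pi y)\leq C\alpha+n^{-\delta/5}L.
\end{equation}

The vector \(y_a\) is within distance \(3\sqrt{\alpha\zeta}\) of
\(g_a(s_{i+1})-g_a(s_{i-2})\). Lemma~\ref{lem:lowrank} applies to all linear
combinations of these functions. By Lemma~\ref{lem:welch}(i) and (ii),
\[
  \Phi((Q-\Pi)y)\leq C\zeta L.
\]
Since \(Q\) fixes \(\Delta_ig_a\), we also have
\(\Phi((1-Q)x)\leq\alpha\zeta\leq\zeta L\). Now decompose
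\[
  \ip{x_a}{y_b}=\ip{\Pi x_a}{\Pi y_b}+\ip{x_a}{(Q-\Pi)y_b}
  +\ip{(1-Q)x_a}{y_b}.
\]
Applying Lemma~\ref{lem:welch}(iii) to each term and
using~\eqref{eq:lowpart} gives
\begin{equation}\label{eq:cross}
  \Bigl(\avg_{a,b}\ip{x_a}{y_b}^2\Bigr)^{1/2}\leq C\alpha+Cn^{-\delta/8}L.
\end{equation}

Finally, for \(a\neq b\), inequality~\eqref{eq:onesided} applied to the gaps
\(i-1\), \(i\), and \(i+1\) gives
\[
  \ip{x_a}{y_b}-2\alpha\leq\ip{x_a}{x_b}\leq\alpha.
\]
Hence \(|\ip{x_a}{x_b}|\leq|\ip{x_a}{y_b}|+2\alpha\). The terms with \(a=b\)
add at most \(D/\sqrt N\) to \(\Phi(x)\), and this is at most
\(n^{-\delta/2+o(1)}L\) by~\eqref{eq:diagonal}. Together
with~\eqref{eq:cross}, this proves~\eqref{eq:recursion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Let \(i=k_0+1\), and let \(B\) be any set supplied by
Lemma~\ref{lem:twosided}. The vectors \(\one_I\Delta_ig_a\) span a space of
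dimension at most \(Cr\). By~\eqref{eq:linear} and Lemma~\ref{lem:welch},
\[
  \avg_{a\in B}\|\one_I\Delta_ig_a\|^2
  \leq C\sqrt r\,\Phi(\one_I\Delta_ig)
  \leq C\sqrt r\,\bigl(\Phi(x^i)+\alpha\bigr)\leq C_*\sqrt r\,\alpha,
\]
where \(C_*\) depends only on \(\delta\). It follows that fewer than \(n/1000\)
dice \(a\in A\) have \(\|\one_I\Delta_ig_a\|^2>C_*\sqrt r\,\alpha\). Any two of
the other dice in \(A\) satisfy
\[
  \|\one_I(\ell_a^i-\ell_b^i)\|^2\leq4C_*\sqrt r\,\alpha.
\]
Counting the exceptional choices of \(p\), \(a\), and \(b\), we see that this
holds for more than \(99\%\) of all triples. Proposition~\ref{prop:rough} now
gives \(c_0h^2\leq4C_*\sqrt r\,\alpha\), which is~\eqref{eq:goal}.
\end{proof}

\section{Optimal sizes}\label{sec:sizes}

\subsection{Below the thresholds}

The orders within disjoint groups of dice are independent under both \(P\) and
\(U\). This amplifies the two lower bounds.

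\begin{corollary}\label{cor:below}
There is an absolute \(c>0\) such that, for all \(n,m\geq1\), any \(n\) loaded
dice with at most \(m\) faces each satisfy
\[
  \dtv(P,U)\geq1-4\exp(-cn/m^{10/11}).
\]
If the dice are ordinary, then also
\(\max_\pi n!P(\pi)\geq\frac12\exp(cn/m^{10/13})\).
\end{corollary}

\begin{proof}
After adjusting \(c\), we may assume that \(m\) exceeds any given constant.
Form \(b=\lfloor n/k\rfloor\) disjoint groups of
\(k=\lfloor m^{10/11}\rfloor\) dice. By Theorem~\ref{thm:tv}, each group has an
event whose probabilities under \(P\) and \(U\) differ by at least an absolute
\(c'\in(0,1)\), with the larger probability under \(P\). Count how many of
these events occur and compare the count with the midpoint of its two means.
Hoeffding's inequality gives \(\dtv(P,U)\geq1-2e^{-c'^2b/2}\).

For the second assertion, use \(k=\lfloor m^{10/13}\rfloor\) and
Theorem~\ref{thm:pointwise} with \(\delta=1/10\). Each group has an order that
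is at least \(1+c'\) times as likely under \(P\) as under \(U\). The
intersection of these events contains a permutation with
\(n!P(\pi)\geq(1+c')^b\).
\end{proof}

\subsection{Matching constructions}

We recall the construction from~\cite{ghr}. Concatenate \(b\) blocks, each an
independent uniform permutation of the dice followed by its reversal. Give
label \(x\) to the die in position \(x\) of this string. The result is a random
family of ordinary dice with \(2b\) faces each. By~\cite[Lemma~6.2]{ghr}, in
the case of the second moment, if \(n\geq3\) and
\(b\geq8\cdot2^{1/5}n^{11/10}\), then every \(\pi\) satisfies
\begin{equation}\label{eq:ghr}
  \Bigl(\E\bigl(n!P(\pi)-1\bigr)^2\Bigr)^{1/2}
  \leq32\sqrt2\,\frac{n^{11/4}}{b^{5/2}}.
\end{equation}
By~\cite[Theorem~6.1]{ghr}, if \(n\geq3\), \(0<\varepsilon\leq1\), and
\(b\geq Cn^{13/10}(\log n)^{1/5}\varepsilon^{-2/5}\), then the relative error
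is at most \(\varepsilon\) with probability at least \(1/2\).

\begin{theorem}[Optimal sizes]\label{thm:sizes}
The following hold for all sufficiently large \(n\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \((\log n)^5/n\leq\varepsilon\leq1/2\). If \(n\) loaded dice satisfy
  \(\dtv(P,U)\leq\varepsilon\), then at least half of them have
  \(\Omega(n^{11/10}\varepsilon^{-2/5})\) faces. There are equal-sided ordinary
  dice with \(O(n^{11/10}\varepsilon^{-2/5})\) faces each and
  \(\dtv(P,U)\leq\varepsilon\).
\item Fix \(0<\delta<1/2\), and let \(n^{-1/2+\delta}\leq\varepsilon\leq1\). If
  \(n\) ordinary dice satisfy \(n!P(\pi)\leq1+\varepsilon\) for all \(\pi\),
  then at least half of them have
  \(\Omega_\delta(n^{13/10}\varepsilon^{-2/5})\) faces. There are equal-sided
  ordinary dice with \(O(n^{13/10}(\log n)^{1/5}\varepsilon^{-2/5})\) faces
  each and relative error at most \(\varepsilon\).
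\end{enumerate}
\end{theorem}

\begin{proof}
The construction in (ii) was quoted above. For the one in (i),
\eqref{eq:ghr} gives \(\E\,\dtv(P,U)\leq16\sqrt2\,n^{11/4}/b^{5/2}\).

For the lower bounds, keep the \(k=\lceil n/2\rceil\) dice with the fewest
faces. Restriction preserves the hypotheses, so it suffices to bound the
largest face count among these \(k\) dice. In (i), let \(c\leq1\) be the
constant in Theorem~\ref{thm:tv}. If \(\varepsilon\leq c/2\), then
\[
  m=k^{11/10}\bigl(c/(2\varepsilon)\bigr)^{2/5}
\]
is in the range of that theorem for \(k\) dice. Dice with at most \(m\) faces
would therefore have distance at least \(2\varepsilon\) from uniform. If
\(c/2<\varepsilon\leq1/2\), use Corollary~\ref{cor:below} instead. Part (ii) is
proved in the same way, with \(m=k^{13/10}(c/(2\varepsilon))^{2/5}\) and
Theorem~\ref{thm:pointwise} applied with parameter \(2\delta/5\).
\end{proof}

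For a fixed error, the least total number of faces is thus
\(\Theta(n^{21/10})\) in total variation. For relative error, it lies between
\(\Omega(n^{23/10})\) and \(O(n^{23/10}(\log n)^{1/5})\). Taking the smallest
\(\varepsilon\) allowed in part (i) gives a bound for exact fairness.

\begin{corollary}\label{cor:exact}
Any \(n\) permutation-fair loaded dice have \(\Omega(n^{5/2}/\log^2n)\) faces
in total.
\end{corollary}

We have not determined whether the factor \((\log n)^{1/5}\) is needed for
relative error. Our arguments also leave open whether
Theorem~\ref{thm:pointwise} holds for loaded dice, and what the optimal sizes
are for errors below the ranges in Theorem~\ref{thm:sizes}.

\end{document}
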